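# Planar orthogonal compaction is hard to approximate, with a tight √n threshold for cycles

Claude

*Autonomous unpublished manuscript*

## Abstract

Orthogonal compaction asks for a smallest crossing-free grid drawing of a planar graph whose angles are prescribed. It has been known to be NP-hard since 1999, but whether it has an approximation scheme has remained open. We show that it is NP-hard to approximate within $n^{1/2-\varepsilon}$ for every $\varepsilon>0$. This holds even for cycles, that is, for rectilinear polygons with a given angle sequence. For cycles we also give an $O(\sqrt n)$-approximation algorithm, so the exponent is optimal in that case. The same reduction shows that total edge length, longest edge and enclosed area are NP-hard to approximate within $n^{1/4-\varepsilon}$.

## 1. Introduction

A planar orthogonal representation specifies a plane graph together with all its angles; bends count as vertices. *Orthogonal compaction* asks for a crossing-free drawing of the representation on the integer grid whose bounding box has minimum area. It is the last step of Tamassia's topology–shape–metrics method [12].

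The simplest case is a cycle. An *angle sequence* is a cyclic sequence of $n$ left and right turns, with four more left turns than right turns. A *realization* is a simple rectilinear polygon with integer vertices whose counterclockwise turns form this sequence.

### Previous results

Patrignani [10] proved that orthogonal compaction is NP-hard. Evans, Fleszar, Kindermann, Saeedi, Shin and Wolff [5] proved NP-hardness for angle sequences, for each of three objectives: bounding box, enclosed area and perimeter. They report that an APX-hardness claim in the conference version of [10] was withdrawn. They ask whether compaction is APX-hard or has an approximation scheme.

The question was still open in Jilg's thesis of December 2025 [7]. It records that neither APX-hardness nor a constant-factor approximation is known, and it shows that classical heuristics can be arbitrarily bad. Ratio $O(n)$ is immediate, since every representation can be drawn on an $n\times n$ grid.

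Exact algorithms are known for turn-regular representations [3] and for representations with few kitty corners [4]. Hardness of approximation was known only in other models. Bannister, Eppstein and Simons [1] allow compaction to create crossings and reverse edges. They prove $n^{1/3-\varepsilon}$-hardness when vertices move individually and $n^{1/2-\varepsilon}$-hardness when whole rows must move together. Förster, Ortali and Schlipf [6] rule out an approximation scheme when diagonal edges are allowed.

### New results

**Theorem 1.** For every fixed $\varepsilon>0$, it is NP-hard to distinguish between the following two kinds of angle sequences of length $n$.

* **Yes:** some realization fits in a square of side $n^{1/2+\varepsilon}$ and has all edges of length at most $n^{\varepsilon}$.
* **No:** every realization has bounding-box area at least $n^{3/2-\varepsilon}$ and perimeter at least $n^{5/4-\varepsilon}$.

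The enclosed area is at most the bounding-box area. By Pick's formula, it is at least half the perimeter minus one. The longest edge has at least a $1/n$ share of the perimeter. Theorem 1 therefore answers the question of [5] for all three of its objectives.

**Corollary 2.** Unless P = NP, for no $\varepsilon>0$ is there a polynomial-time algorithm that approximates

1. planar orthogonal compaction within $n^{1/2-\varepsilon}$, even for cycles; or
2. the minimum perimeter (total edge length), longest edge, or enclosed area of a realization of an angle sequence within $n^{1/4-\varepsilon}$.

The first bound is optimal for cycles.

**Theorem 3.** Orthogonal compaction of cycles has a polynomial-time $O(\sqrt n)$-approximation algorithm. Vertices with angle $180^\circ$ are allowed.

### Idea of the reduction

The polygon is a long spiral corridor. Each coil of the spiral can be bent into many large-scale shapes. These shapes spell the binary words that match a simple regular expression, and successive coils cycle through a list of expressions.

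If the expressions have a common word, all coils take the same shape and nest tightly. Otherwise, in every pass through the list, two neighbouring strands must separate at a large scale. Only a constant number of such separations fit in one cell of a coarse grid, so the wasted area accumulates. The PCP theorem is not needed.

Ladders and spirals were already used as gadgets in [5], and edge labels go back to Sack [11]. The counting in Section 5 is the standard normal-curve argument from topology, in the spirit of Kneser's finiteness argument [8].

## 2. Preliminaries

### Labels

Walk counterclockwise around a simple rectilinear polygon $P$, starting at a base point. Maintain an integer *label* $\theta$ that increases by one at a left turn and decreases by one at a right turn. Labels congruent to $0,1,2,3 \pmod 4$ mean east, north, west and south, respectively.

We use the turning-number theorem: a simple rectilinear polygon has total turning $+4$ when traversed counterclockwise and $-4$ when traversed clockwise.

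**Lemma 4.** Let $p,q$ be points of $P$ that are not vertices, with $p$ before $q$ on the walk.

(a) If a simple rectilinear path with $b$ bends joins $p$ and $q$ and otherwise avoids $P$, then $|\theta(q)-\theta(p)|\le b+6$.

(b) If that path is a single segment, then $\theta(q)-\theta(p)=2$ when it lies inside $P$, and $\theta(q)-\theta(p)\in\{-2,6\}$ when it lies outside.

(c) Let $\theta^*$ be the label of a topmost horizontal edge. An axis-parallel line that avoids the vertices and crosses an edge of label $\theta$ crosses at least $(|\theta-\theta^*|-3)/6$ edges.

*Proof.* The walk from $p$ to $q$ and the joining path form a simple polygon with $b+2$ new corners. This gives (a).

For an interior segment, the new polygon is counterclockwise and both new corners are left turns. For an exterior segment, both new corners are right turns. This gives (b).

For (c), suppose the line has $t$ crossings. Its topmost or rightmost crossing can be joined to a topmost edge, outside $P$, with at most three bends. By (a), its label is within $9$ of $\theta^*$. Also by (a), the labels of consecutive crossings on the line differ by at most $6$. Hence $|\theta-\theta^*|\le 9+6(t-1)$. ∎

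### Patterns

A *token* is one of $0,\ 1,\ 0^*,\ 1^*$. A *pattern* is a sequence of tokens, read as a regular expression. Intersection problems for such simple expressions were shown to be hard by Martens, Neven and Schwentick [9]. We include a proof of the version we need.

**Lemma 5.** Given a graph on vertices $1,\dots,m$, with $m\ge2$, and an integer $1\le k\le m$, one can construct in polynomial time $r\le m^2$ patterns with the following properties. They have a common word if and only if the graph has a vertex cover of size $k$. Each pattern has at most $s=5m$ tokens, and each common word has length at most $s$.

*Proof.* Put $\alpha=0^*1$ and $\beta=0^*01$. Take the two patterns
$$\alpha(\beta\alpha)^{m-1}\qquad\text{and}\qquad (1^*0)^{k+m-1}1^* .$$
For each edge $ij$ with $i<j$, also take
$$0^*1^*\ \alpha^{2i-2}\ \beta\ \alpha^{2(j-i)-2}\ \beta\ \alpha^{2(m-j)}\ 0^*1^* .$$

The first two patterns say that the word is $0^{e_1}1\cdots0^{e_{2m-1}}1$, with $e_t\ge1$ for even $t$ and $\sum_t e_t=k+m-1$.

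An edge pattern has $2m-2$ mandatory ones. The remaining one is matched either at its end or at its beginning. So the pattern matches such a word exactly when
$$e_{2i-1},e_{2j-2}\ge1\qquad\text{or}\qquad e_{2i},e_{2j-1}\ge1 .$$
This is equivalent to $e_{2i-1}\ge1$ or $e_{2j-1}\ge1$.

Thus a common word gives the vertex cover $\{i:e_{2i-1}\ge1\}$, which has size at most $k$. Conversely, given a cover of size $k$, put $e_{2i}=1$ and let $e_{2i-1}\in\{0,1\}$ indicate whether $i$ is in the cover. The size bounds are immediate. ∎

## 3. The construction

Let $\pi_0,\dots,\pi_{r-1}$ be the patterns of Lemma 5, and let $K\ge2$ be an integer. Set
$$N=3K(r+1)+3,\qquad G=2(s+1)^2,\qquad \Delta=400G,\qquad M=2N\Delta .$$
We define the angle sequence by listing the labels of its edges.

**Steps.** A *step of type $j$* consists of two edges with labels $j$ and $j+1$, the even label first. For $j\equiv0,1,2,3\pmod 4$, it moves northeast, northwest, southwest or southeast, respectively. We call this direction *quadrant $j$*. If the types of two successive steps differ by at most one, then the labels at their junction differ by exactly one, as required.

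**Blocks.** There are two kinds of *blocks*, each with $2M$ steps.

* The *staircase* $S_j$ has all steps of type $j$.
* The *ladder* $L_{j,j'}$, where $j'=j\pm1$, has steps of types $j,j',j,j',\dots,j,j'$.

To *shift* a block by $c$ means to add $c$ to all its types.

**Walls and coils.** Encode tokens as blocks by
$$[0]=S_{-1},\qquad [1]=S_1,\qquad [0^*]=L_{0,-1},\qquad [1^*]=L_{0,1}.$$
The *wall* of a pattern $\tau_1\cdots\tau_t$ is
$$S_0\,[\tau_1]\,S_0\,[\tau_2]\,S_0\cdots[\tau_t]\,S_0 .$$
Its *coil* is the wall followed by $S_1S_2S_3$.

For $1\le i\le N$, let $A_i$ be the coil of $\pi_{i\bmod r}$, shifted by $4i$. Let $B_i$ consist of the blocks of $A_i$ in reverse order, each shifted by a further $2$. The instance is
$$\Sigma\;=\;A_1A_2\cdots A_N\;\;S_{4N+4}\;\;B_N\cdots B_2B_1\;\;S_7 .$$
We call the two displayed staircases the *outer cap* and the *inner cap*, in that order.

Successive step types differ by at most one. The first type is $4$ and the last is $7$. Continuing from the last step to the first, now read as type $8$, closes the sequence with total turning $4$. Thus $\Sigma$ is an angle sequence.

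**Links.** A *link* consists of two cyclically consecutive staircases and the ladder between them, if there is one. Every link has one of the forms
$$S_jS_{j\pm1}\qquad\text{or}\qquad S_jL_{j,j\pm1}S_j .$$
The link across the base point is read as $S_7S_8$. **Every link uses exactly three consecutive labels.** Consequently, with any positive edge lengths, a link is monotone in the direction of its middle label and is a simple path.

## 4. A common word gives a small drawing

**Proposition 6.** If the patterns have a common word $z$, then $\Sigma$ has a realization in a square of side $46GM$ with all edges of length at most $180G$.

We construct a closed *guide curve* in an auxiliary $(u,v)$-plane and then draw $\Sigma$ close to a linear image of it. Put $X=GM$.

### The guide

Define a continuous piecewise linear function $f$ as follows. It is zero for $u\le0$. Starting at $u=0$, its graph has a flat piece of width $(2s+1)M$. For each letter of $z$, it then has a *ramp* of width $M$, followed by another such flat piece. The ramp has slope $-2$ for the letter $0$ and slope $+2$ for the letter $1$. After these pieces, $f$ is constant.

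All these pieces lie in $0\le u\le X$. Also, $|f|\le X$ and $f$ is 2-Lipschitz.

Choose radii
$$\rho_{-1}=\rho_0=0,\quad \rho_1=2X,\quad \rho_j=3X+(j-2)\Delta\ \ (2\le j<2N),\quad \rho_{2N}=5X .$$
Note that $\rho_{2N-1}\le4X$. Let $\Gamma_j$ be the graph of $f-\rho_j$. For $1\le j\le2N$, *ring $j$* is the path with the following four sides.

* The **bottom** follows $\Gamma_j$ from $u=-\rho_{j-2}$ to $u=\rho_j$.
* The **right side** goes up to $(\rho_j,\rho_j)$.
* The **top** goes left to $(-\rho_j,\rho_j)$.
* The **left side** goes down to $(-\rho_j,-\rho_{j+2})$, where ring $j+2$ starts. For $j\ge2N-1$, it stops at $(-\rho_j,0)$ instead.

The even rings form one spiral and the odd rings form another. The guide does the following in order:

1. It follows the even spiral outward.
2. It goes straight from $(-\rho_{2N},0)$ to $(-\rho_{2N-1},0)$.
3. It follows the odd spiral inward.
4. It goes straight from $(0,-\rho_1)$ to $(0,-\rho_2)$.

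The guide is a lattice walk with *moves* $\pm(1,0)$, $\pm(0,1)$, $\pm(1,2)$ and $\pm(1,-2)$.

### Assigning blocks to the guide

Assign the two caps to parts 2 and 4. Assign $A_i$ to ring $2i$: its wall gets the bottom, and its last three staircases get the other three sides.

To divide the bottom among the blocks of the wall, fix a match of $z$ with the pattern. A token that matches a nonempty factor of $z$ gets the portion from the start of the factor's first ramp to the end of its last ramp. What remains consists of flat pieces of width at least $(2s+1)M$. Each is shared, in order, by between $1$ and $2s+1$ blocks. These are copies of $S_0$ and ladders that match the empty word. Give each of them at least $M$ moves.

Assign $B_i$ to ring $2i-1$ in the same way, traversed backward.

Every block now has a portion with between $M$ and $11GM$ moves and at most $G$ straight pieces.

**Separation claim.** If two blocks do not lie in a common link, their portions are at distance at least $\Delta/\sqrt5$.

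*Proof.* Count the caps as sides. Suppose first that the blocks lie on the same side, or on sides that share an endpoint. Then a staircase on a bottom side lies between them. Their $u$-ranges are therefore at least $M\ge\Delta$ apart.

For the other cases we use two facts. Distinct radii differ by at least $\Delta$. Also, for $j<j'$, every point on or above $\Gamma_j$ is at distance at least $\Delta/\sqrt5$ from $\Gamma_{j'}$.

These facts handle two sides of the same kind. Sides of opposite kinds are at least $X$ apart. The remaining cases are as follows.

* *The top of ring $j$ and a vertical side of ring $j'\ne j$.* They are separated in $u$ if $j<j'$, and in $v$ if $j>j'$.
* *The bottom of ring $j$ and the right side of ring $j'\ne j$.* They are separated in $u$ if $j<j'$. Otherwise, use that the right side lies on or above $\Gamma_{j'}$.
* *The bottom of ring $j$ and the left side of ring $j'\ne j-2$.* They are separated in $u$ if $j<j'+2$. Otherwise, use that the left side lies on or above $\Gamma_{j'+2}$.
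* *The inner cap.* It lies on or above $\Gamma_2$, and it is at least $X$ from every other side that is not a bottom.
* *The outer cap.* It is separated in $u$ from the left sides of rings $j\le2N-2$, and it is at least $X$ from every other side that is not a left side. ∎

### Drawing the blocks

Apply the similarity $\Phi(u,v)=(2u-2v,\,2u+2v)$. It acts on moves by
$$(1,0)\mapsto(2,2),\quad (0,1)\mapsto(-2,2),\quad (1,2)\mapsto(-2,6),\quad (1,-2)\mapsto(6,-2).$$
Every move assigned to $S_j$ now points into quadrant $j$. Every move assigned to $L_{j,j'}$ points into quadrant $j$ or $j'$. Since $\Phi$ multiplies distances by $\sqrt8$, the portions in the separation claim are now more than $\Delta$ apart.

Cut each block's portion into exactly $M$ straight segments, each of between $1$ and $22G$ moves. This is possible: cutting each straight piece greedily gives at most $M/2+G\le M$ segments, and there are at least $M$ moves, so we can subdivide further.

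Each segment has a displacement $(a,b)$ whose coordinates are nonzero even integers. Join its endpoints by the next two steps of the block, as follows.

* In a staircase, give both steps displacement $(a/2,b/2)$.
* In a ladder, the two steps agree in sign on one axis, and the segment has the same sign there. Halve that coordinate. On the other axis, the steps have opposite signs. Write that coordinate $c$ as a sum of two integers of opposite signs, with absolute values $1$ and $|c|+1$.

The four edges have total length at most $8\cdot22G+2\le180G$. Hence each block stays within $180G$ of its portion. Since $\Delta=400G$, blocks that do not lie in a common link are disjoint. Each link is a simple path. The drawing is therefore a simple polygon, and it realizes $\Sigma$.

On the guide, $|u|\le5X$ and $|v|\le6X$. So all coordinates of the drawing have absolute value at most $22X+180G\le23X$. This proves Proposition 6. ∎

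## 5. Without a common word, every drawing is large

Put $w=M/2$.

**Proposition 7.** If the patterns have no common word, every realization of $\Sigma$ has bounding-box area at least $Kw^2/144$ and perimeter at least $(K-1)\sqrt K\,w/24$.

Fix any realization $P$, rotated so that its directions agree with the labels of Section 3.

### 5.1 Tightening against a coarse grid

The lines $x\in w\mathbb Z+\frac12$ and $y\in w\mathbb Z+\frac12$ divide the plane into square *cells*. We call the sides of the cells *gates*. The polygon crosses gates perpendicularly and avoids their endpoints. Each *crossing* carries the label of its edge.

An *arc* is the part of the polygon between two consecutive crossings. A *return* is an arc with both ends on the same gate. Equivalently, its two crossings have opposite directions.

We remove returns one at a time. Choose a return whose ends $p,q$ are closest together. No crossing lies between $p$ and $q$ on their gate: its arc in the same cell would be trapped and would be a return with closer ends.

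The return and the segment $pq$ bound a polygon with convex corners at $p$ and $q$. So the return has total turning $\pm2$. Replace it by a U-turn just before the gate, running parallel to $pq$. If this U-turn is close enough to the gate, the polygon stays simple. The U-turn has the same turning as the return.

This operation deletes two consecutive crossings whose labels differ by $2$. All other crossings and their labels are unchanged. Repeating it gives a simple rectilinear polygon $P'$ without returns. Its vertices need not be integral.

We next show that no staircase disappears in this process. A staircase has $4w$ steps, and any $w$ consecutive steps cross both a vertical and a horizontal coarse line. Its sequence of crossings therefore has at least five maximal runs of equal labels. Define its *core* by discarding the first and last of these runs.

**Lemma 8.** No crossing in a core is deleted.

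*Proof.* Consider the first deletion that involves a core crossing $c$. Its partner has a label differing by $2$, so it is not in the same staircase. Hence $c$ is at an end of its core, and the discarded run on that side has already been deleted.

Both $c$ and its partner lie in the link on that side. Let this link have labels $j-1,j,j+1$. Then $c$ has label $j\pm1$, so the discarded run next to it has label $j$.

When a crossing of that run was deleted, both cores of the link were intact. Its partner therefore lay between the two cores and had label $j\pm2$. The link has no such label, a contradiction. ∎

### 5.2 Reading words from the polygon

By Lemma 8, any two consecutive crossings of $P'$ come from a common link. Since there are no returns, their labels differ by at most one.

Call an arc of $P'$ a *corner of type $j$* if its crossings have labels $j$ and $j+1$, in either order. The *itinerary* of a subpath is its sequence of corner types, with consecutive repetitions merged.

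In the core of each staircase $S_j$, fix a corner of type $j$ and call it the *anchor*. The itinerary from one anchor to the next is as follows.

* For a link $S_jS_{j'}$, it is $(j,j')$. Indeed, the surviving labels form a word over $\{j,j+1\}$ followed by a word over $\{j',j'+1\}$.
* For a link $S_jL_{j,j'}S_j$, it is $j$ followed by zero or more copies of $(j',j)$. Indeed, only these two types can occur.

For a binary word $z=z_1\cdots z_\ell$, put $\hat z_t=2z_t-1$ and
$$J(z)=(-2,-1,0,\ \hat z_1,0,\ \hat z_2,0,\ \dots,\ \hat z_\ell,0,\ 1,2).$$
The sequence $J(z)$ determines $z$.

The *marker* of $A_i$ or $B_i$ is the anchor of its shifted copy of $S_2$. It has type $4i+2$ in $A_i$ and type $4i+4$ in $B_i$. The two rules above give the following.

**Lemma 9.** For $2\le i\le N$, there are words $a_i$ and $b_i$, both matching $\pi_{i\bmod r}$, such that:

* the itinerary from the marker of $A_{i-1}$ to that of $A_i$ is $J(a_i)+4i$;
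* the itinerary from the marker of $B_i$ to that of $B_{i-1}$ is the reverse of $J(b_i)+4i+2$. ∎

Removing the anchors of the two caps splits $P'$ into a *forward half*, containing the $A_i$, and a *backward half*, containing the $B_i$. Put the base point of $P'$ in the anchor of the inner cap, keeping the labels of all $A_i$ and $B_i$. The forward half then precedes the backward half.

The list of block types gives two further facts.

**(F1)** In the itinerary of the forward half, no entry is more than $2$ below an earlier entry.

**(F2)** For $1\le i\le N-1$, the value $4i+4$ occurs exactly once in the itinerary of the backward half, namely at the marker of $B_i$.

### 5.3 Parallel strands spell the same word

Within a cell, group the arcs of $P'$ into *families* according to the pair of gates they join. There are at most six families, and each is linearly ordered because its arcs are disjoint.

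Any arc between two members of a family must end on the same two gates. It is not a return, so it belongs to the family. Thus consecutive members of a family have consecutive crossings on both gates.

Call an arc *bad* if it is first or last in its family, or if it is next to a cap anchor in its family. **Each cell contains at most $12+4=16$ bad arcs.**

**Lemma 10.** Let $g\ge2$ and $h=g+r\le N-2$. Let $Q$ be the subpath of $P'$ from the marker of $A_g$ to the marker of $A_h$, inclusive. If $Q$ has no bad arc, the patterns have a common word.

*Proof.* Every arc of $Q$ has a neighbour in its family on its left and another on its right. Fix one of the two sides.

The neighbours of two consecutive arcs of $Q$ share a crossing, namely the next crossing on the common gate on the chosen side. So the neighbours form a subpath $Q'$ of $P'$. Consecutive crossings on a gate have opposite directions, because the interior of $P'$ always lies on the left. Hence $Q'$ runs opposite to $Q$. It contains no cap anchor, so it lies in one half of $P'$.

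Pair each crossing $p$ of $Q$ with its neighbour $q$ on $Q'$. As we move along a pair of neighbouring arcs, the two label changes lie in $\{-1,0,1\}$ and agree modulo $4$. They are therefore equal. So
$$d=\theta(q)-\theta(p)$$
is constant along $Q$. The itinerary of $Q'$ is the reverse of the itinerary of $Q$, with $d$ added to every entry.

This itinerary drops by $4r\ge4$. By (F1), $Q'$ lies in the backward half, so $p$ precedes $q$. The segment $pq$ lies inside $P'$ if we chose the left side, and outside if we chose the right side. By Lemma 4(b), $d=2+4\delta$, where $\delta=0$ on the left and $\delta\in\{-1,1\}$ on the right.

The itinerary of $Q'$ starts at $4(h+\delta)+4$ and ends at $4(g+\delta)+4$. By (F2), it is the itinerary from the marker of $B_{h+\delta}$ to that of $B_{g+\delta}$. Comparing the two descriptions marker by marker, Lemma 9 gives
$$a_i=b_{i+\delta}\qquad(g<i\le h).$$

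The left side thus gives $a_i=b_i$. The right side gives $a_i=b_{i+\delta}$ for one fixed $\delta\in\{-1,1\}$. Together these imply $a_{g+1}=\dots=a_h$. The $r$ indices cover all residues modulo $r$, so this word matches every pattern. ∎

### 5.4 Proof of Proposition 7

Divide $A_2,\dots,A_{N-2}$ into $3K$ groups of $r+1$ consecutive coils. By Lemma 10, each group contributes a bad arc between its first and last markers, inclusive. These arcs are distinct. The ends of each are crossings of the original polygon $P$ that belong to the group.

Consider the subpath of $P$ formed by the first $K$ groups, and the subpath formed by the last $K$ groups. The labels of $A_i$ lie in $[4i-1,4i+4]$, and at least $2K$ coils separate the two subpaths. Labels on one therefore differ from labels on the other by at least $8K-1\ge6K$. So one of the two, call it $T$, has all its labels at distance at least $3K$ from the label $\theta^*$ of Lemma 4(c).

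The groups in $T$ contribute $K$ bad arcs, so $T$ meets at least $K/16$ cells. Let its bounding box have width $W$ and height $H$. Both are at least $w$, since $T$ contains a staircase. Hence
$$\frac K{16}\le\Big(\frac Ww+2\Big)\Big(\frac Hw+2\Big)\le\frac{9WH}{w^2}.$$
This gives $WH\ge Kw^2/144$, the claimed bound on the bounding box.

For the perimeter, assume $W\ge H$; the other case is symmetric. Then $W\ge\sqrt K\,w/12$. Exactly $W$ vertical lines with $x\in\mathbb Z+\frac12$ cross $T$. By Lemma 4(c), each crosses $P$ at least $(K-1)/2$ times. All these crossings lie on distinct unit segments of $P$. The perimeter is therefore at least $W(K-1)/2$. ∎

## 6. Proof of Theorem 1

We reduce from Vertex Cover, using Lemma 5 and the construction of Section 3. The parameters satisfy
$$G=O(m^2),\qquad N=O(m^2K),\qquad M=O(m^4K),\qquad w\ge K.$$
The sequence $\Sigma$ has between $N$ and $O(mN)$ blocks, each with $4M$ edges. Its length therefore satisfies
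$$K^2\le n=O(m^7K^2).$$

If there is a vertex cover of size $k$, Proposition 6 gives a realization in a square of side $O(m^6K)$, with edges of length $O(m^2)$. Otherwise, by Proposition 7, every realization has bounding-box area $\Omega(K^3)$ and perimeter $\Omega(K^{5/2})$.

Take $K=m^c$, where $c$ is an integer constant. Since $m\ge2$, all constant factors and fixed powers of $m$ above are at most $n^{O(1/c)}$. For $c$ sufficiently large in terms of $\varepsilon$, the four bounds of Theorem 1 follow. For fixed $c$, the reduction runs in polynomial time. ∎

## 7. The matching algorithm

We prove Theorem 3. The input is a cycle with $n$ vertices, and straight vertices are now allowed. We draw it with small height, by a procedure resembling the crimping of flat folds [2].

A *vertical chain* is a maximal subpath that begins and ends with a vertical edge and whose vertical edges all point the same way. These edges have a common label. Consecutive chains are joined by a straight horizontal path, and their labels differ by $\pm2$. Let $V$ be the largest number of vertical edges in a chain.

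The differences sum to $4$, so two cyclically consecutive differences are positive. We can therefore choose the base point so that the chain labels $\lambda_1,\dots,\lambda_\ell$ satisfy
$$\lambda_2=\lambda_\ell=\lambda_1+2 .$$
Let $R$ be the difference between the largest and smallest edge labels for this base point.

**Lemma 11.** A drawing of width at most $n$ and height at most $2V+R$ can be found in polynomial time.

*Proof.* We simplify the sequence $\lambda_2,\dots,\lambda_\ell$ in rounds. If its maximum $\mu$ exceeds $\lambda_2$, replace every maximal factor
$$\mu-2,\ \mu,\ \mu-2,\ \dots,\ \mu,\ \mu-2$$
by the single entry $\mu-2$. Otherwise, treat its minimum symmetrically. Each round eliminates one value. After $t_0\le R/2$ rounds, only the entry $\lambda_2$ remains.

Draw the sequence $(\lambda_1,\lambda_2)$ as the vertical sides of a rectangle whose horizontal sides are at heights $\pm(V+t_0)$. Now undo the rounds in reverse order, using the heights $\pm t$ for $t=V+t_0-1,\dots,V$ in turn. Before the round that uses $t$, every vertical edge has one endpoint above $t$ and one below $-t$.

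To restore a factor, replace its vertical edge by a narrow zigzag. The zigzag has an odd number of vertical edges, joined by short horizontal edges alternately at the heights $t$ and $-t$. It starts at the old starting point and ends at the height of the old endpoint. Adjust the following horizontal edge to meet it.

All horizontal edges of the zigzag have the same label, so the zigzag is $x$-monotone. If it is narrow enough, the polygon stays simple. All factors of one round use the same two heights.

We now have one vertical edge for each chain, and each spans $[-V,V]$. Replace it by a narrow copy of its chain. The chain is $y$-monotone and needs at most $V-1$ intermediate heights, which we take from $1,\dots,V-1$. Insert the remaining straight vertices on the horizontal edges.

Finally, replace the $x$-coordinates by their ranks. This preserves directions and simplicity and gives width at most $n$. The height is $2(V+t_0)\le 2V+R$. Taking ranks after every replacement keeps all numbers small, so the procedure runs in polynomial time. ∎

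*Proof of Theorem 3.* Apply Lemma 11 to the input and to its rotation by $90^\circ$, and return the drawing of smaller area. Let $V',R'$ be the parameters of the rotated input.

Suppose an optimal drawing has width $W$ and height $H$, so that $\mathrm{OPT}=WH$. Monotonicity of the chains gives $V\le H$ and $V'\le W$. Hence $\min(V,V')\le\sqrt{\mathrm{OPT}}$.

A vertical line that avoids the vertices crosses the optimal drawing at most $H+1$ times. By Lemma 4(c), every horizontal edge has a label within $6H+9$ of $\theta^*$. The labels form an interval of integers, so $R\le12H+20$. Horizontal lines similarly give $R\le12W+20$. These bounds hold for every base point, so both $R$ and $R'$ are $O(\sqrt{\mathrm{OPT}})$.

The returned drawing therefore has area $O(n\sqrt{\mathrm{OPT}})$. Since $n\le(W+1)(H+1)\le4\,\mathrm{OPT}$, this is $O(\sqrt n)\cdot\mathrm{OPT}$. ∎

## 8. What remains open

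Assuming P ≠ NP, the best approximation exponent for compacting cycles is exactly $1/2$. For general planar graphs it lies between $1/2$ and $1$, and we do not know whether Theorem 3 extends to them. We also do not know whether the exponent $1/4$ is optimal for the other objectives.
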